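\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\ssr}{\textsc{ssreach}\xspace}
\newcommand{\topo}{\textsc{topo}\xspace}
\newcommand{\scctopo}{\textsc{scc-topo}\xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{A Simple Semi-Streaming Reduction from Topological Sorting to Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider topological sorting in the semi-streaming model, where an algorithm with $\tO(n)$ bits of memory makes passes over the edges of an $n$-node graph. A recent theorem of Ghosh and Janfaza turns any $p$-pass algorithm for single-source reachability into an $O(p\log n)$-pass algorithm for topological sorting. We give a simpler proof. Our algorithm is a single loop: sample a few vertex sets, append to the label of each vertex one bit per set saying whether that set reaches it, and from then on ignore edges whose endpoints have different labels. Sorting the final labels gives a topological ordering. The reachability algorithm is used purely as a black box. The same proof gives $O(p\log n/\log\log n)$ passes, and a second bit per set extends the result to strongly connected components.
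\end{abstract}

\section{Introduction}

A semi-streaming algorithm \cite{FKMSZ05} has room for polylogarithmically many bits per vertex, and so in general cannot store its input graph. It may read the edges several times, and the aim is to keep the number of passes small.

\paragraph{Motivation and Background.}
Directed reachability needs $\Omega(\log n/\log\log n)$ semi-streaming passes \cite{GO13}, and topological sorting inherits this bound \cite{CGMV20}. Single-source reachability can be solved in $n^{1/2+o(1)}$ passes \cite{JLS19,AJJST22}, which Hoppenworth, Li, Mahabadi, and Tarnawski \cite{HLMT26} have just improved to $n^{1/3+o(1)}$. Two reductions have been used to carry such upper bounds over to topological sorting.

The first is due to Schudy \cite{Sch08} and is the one invoked in \cite{HLMT26}. It is a divide-and-conquer algorithm that finds each balanced split by binary search over a random permutation of the vertices. It makes $O(\log^2 n)$ multi-source reachability queries, so simulating it directly with a $p$-pass reachability algorithm costs $O(p\log^2 n)$ passes.

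The second is the main theorem of Ghosh and Janfaza \cite{GJ26}, which has the better bound $O(p\log n)$. They sample pivots at geometrically increasing rates, find the ancestors and descendants of every pivot, order the pivots, and recurse on the classes of vertices that relate to all pivots in the same way. A second phase sorts what remains. The late levels can run $\Omega(n)$ searches at once, and the space analysis \cite[Lemma 3.3]{GJ26} charges each search for the size of its output. This step is delicate, because an arbitrary semi-streaming algorithm may use $\Omega(n)$ space even when it reaches few vertices.

\paragraph{Our Contributions with Comparison to Prior Work.}
We show that there is no need to search from individual pivots. It is enough for a vertex to learn whether a random set reaches it, without learning which members of the set do. Each round then consists of $O(\log n)$ simultaneous queries, so the space bound is immediate for any reachability algorithm.

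Compared with \cite{GJ26}, our proof for DAGs has no backward searches, no ordering or special treatment of pivots, no bound on the number of sampled vertices, no sparse encoding of labels, and no second phase. Compared with \cite{Sch08}, it has no binary search and no analysis of balanced splits, and it saves a logarithmic factor in passes.

Several ingredients are borrowed. The increasing sampling rates, and the argument that a sample among the last ancestors of a vertex cuts off the earlier ones, come from Jambulapati, Liu, and Sidford \cite{JLS19} and are also used in \cite{GJ26}. Sorting reachability labels lexicographically is from \cite{GJ26}, and multi-source queries from random sets appear in \cite{Sch08}. What we add is the observation that if the sample also \emph{misses} the earlier ancestors, then a single bit cuts them off.

\subsection{Our Results}

Our main result is a new proof of the following statement \cite[Theorem 1.1]{GJ26}.

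\begin{restatable}{theorem}{topothm}\label{thm:topo}
If single-source reachability has a $p$-pass semi-streaming algorithm, then topological sorting of DAGs has an $O(p\log n)$-pass semi-streaming algorithm. Consequently, $n^{1/2+o(1)}$ passes suffice for topological sorting.
\end{restatable}

The method also yields the other main theorem of that paper \cite[Theorem 1.3]{GJ26}, on strongly connected components (SCCs).

\begin{restatable}{theorem}{sccthm}\label{thm:scc}
If single-source reachability has a $p$-pass semi-streaming algorithm, then the SCCs of any digraph can be listed in topological order in $O(p\log n)$ semi-streaming passes. Consequently, $n^{1/2+o(1)}$ passes suffice for this task.
\end{restatable}

More precisely, for every integer $2\le k\le n$, our two algorithms use $\tO(kn)$ space and at most $p\lceil\log_k n\rceil+1$ passes, and they succeed with probability $1-O(n^{-2})$. The theorems are the case $k=2$. Taking $k=\lceil\log_2 n\rceil$ gives $O(p\log n/\log\log n)$ passes, still in semi-streaming space. Plugging in the reachability algorithm of \cite{HLMT26} recovers the $n^{1/3+o(1)}$-pass bounds stated there for both problems.

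\subsection{Other Related Work}

Quicksort-style algorithms for SCCs were analyzed by Coppersmith, Fleischer, Hendrickson, and P{\i}nar \cite{CFHP05}. Blelloch, Gu, Shun, and Sun \cite{BGSS20} parallelized this approach by searching from growing batches of pivots. Ashvinkumar et al.\ \cite{ABC24} adapted Schudy's reduction to distributed networks. Learning about all ancestor sets at once from random samples goes back at least to Cohen \cite{Coh97}.

\subsection{Technical Overview}

\paragraph{Topological Sorting.}
Whatever reaches the tail of an edge also reaches its head, so our labels never decrease along an edge. The task is to break the ties. Suppose that in the graph of tied edges a vertex $v$ has $d$ ancestors, and split them into an earlier and a later half in topological order. A set sampled at rate $1/d$ meets the later half and misses the earlier half with constant probability. It then reaches $v$ but nothing in the earlier half, so $v$ loses half of its ancestors. After $\lceil\log_2 n\rceil$ halvings no tied edge remains.

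\paragraph{SCC Decomposition.}
An SCC cannot be split into halves in this way. However, if we also query the reversed graph, a large SCC loses all its ties to other components, and small SCCs do not obstruct the halving.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation and proves a sampling estimate. Section~\ref{sec:topo} proves Theorem~\ref{thm:topo}, and Section~\ref{sec:scc} proves Theorem~\ref{thm:scc}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation, Terminology, and Model}

\paragraph{Notation and terminology.}
The input is a simple digraph $G=(V,E)$ with $n\ge2$ vertices. For a digraph $H$ on $V$, let $A_H(v)$ be the set of vertices that reach $v$ in $H$ (its \emph{ancestors}), and let $D_H(v)$ be the set of vertices that $v$ reaches. Both sets contain $v$. A set is \emph{sampled at rate $q$} if it contains each vertex independently with probability $q$. Bit strings of equal length are compared lexicographically.

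\paragraph{The semi-streaming model.}
The edges arrive in an insertion-only stream whose order is chosen adversarially in advance. An algorithm has $\tO(n)=O(n\log^{O(1)}n)$ bits of memory. It may be randomized, in which case it must be correct with probability at least $2/3$ on every input.

\subsection{Problems}

\begin{description}
\item[\ssr:] Given $s\in V$, find $D_G(s)$.
\item[\topo:] Given that $G$ is acyclic, order $V$ so that every edge points forward.
\item[\scctopo:] List the SCCs of $G$ so that every edge between two of them points forward.
\end{description}

\subsection{Basic Tools and Facts}

We need one estimate, of a kind that is standard in group testing.

\begin{lemma}\label{lem:sample}
Let $d,k\ge2$, and let $X,Y\subseteq V$ be disjoint, with $|X|\le d$ and $|Y|\ge d/k$. Sample $\lceil40k\ln n\rceil$ independent sets at rate $1/d$. With probability at least $1-n^{-5}$, one of them misses $X$ and meets $Y$.
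\end{lemma}

\begin{proof}
A single set misses $X$ with probability at least $(1-1/d)^d\ge1/4$. Independently of this, it meets $Y$ with probability at least $1-e^{-1/k}\ge1/(2k)$. So all the sets fail with probability at most $(1-1/(8k))^{40k\ln n}\le n^{-5}$.
\end{proof}

As in \cite{GJ26}, the next result supplies the value of $p$ for the last sentence of each theorem. The reductions do not use it.

\begin{fact}[\cite{AJJST22}, based on \cite{JLS19}]\label{fact:ssr}
\ssr has a randomized semi-streaming algorithm that makes $n^{1/2+o(1)}$ passes.
\end{fact}

\section{Algorithms for Topological Sort and SCC Decomposition}

\subsection{Topological Sorting}\label{sec:topo}

\topothm*

Fix an integer $2\le k\le n$, and put $R=\lceil\log_k n\rceil$ and $t=\lceil40k\ln n\rceil$. The algorithm keeps a bit string $\ell(v)$, the \emph{label} of $v$, for each vertex. An edge $(u,v)\in E$ is \emph{tied} if $\ell(u)=\ell(v)$.

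\begin{algorithm}[H]
\caption{\textsc{LabelSort}$(G)$}\label{alg:main}
\begin{algorithmic}[1]
\State give every vertex the empty label
\For{$d=k^R,k^{R-1},\ldots,k$}
  \State let $H$ be the graph on $V$ formed by the edges that are now tied
  \State sample independent sets $S_1,\ldots,S_t$ at rate $1/d$
  \State append $t$ bits to each $\ell(v)$, where the $j$th bit is $1$ iff $S_j$ meets $A_H(v)$
\EndFor
\State \Return the vertices in nondecreasing order of label
\end{algorithmic}
\end{algorithm}

\subsection*{Correctness and Complexity Analysis}

Call an iteration of the loop a \emph{round}. When analyzing a round, we condition on all earlier rounds and write $H'$ for the graph of tied edges at its end. Note that $H'\subseteq H$.

\begin{lemma}\label{lem:shrink}
Let $G$ be a DAG, and suppose that $|A_H(v)|\le d$ for all $v$ in the round with parameter $d$. Then, with probability at least $1-n^{-4}$, we have $|A_{H'}(v)|\le d/k$ for all $v$.
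\end{lemma}

\begin{proof}
Fix $v$. Since $A_{H'}(v)\subseteq A_H(v)$, we may assume that $|A_H(v)|>d/k$. List $A_H(v)$ according to a fixed topological ordering of $G$. Let $Y$ consist of the last $d/k$ vertices in the list, and let $X$ consist of the others. By Lemma~\ref{lem:sample}, with probability at least $1-n^{-5}$ some $S_j$ misses $X$ and meets $Y$.

This set gives $v$ the bit $1$. It gives every $x\in X$ the bit $0$, because the ancestors of $x$ appear in the list no later than $x$ and so lie in $X$. Labels are constant along paths of $H'$, so $A_{H'}(v)\subseteq Y$. A union bound over $v$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:correct}
On a DAG, Algorithm~\ref{alg:main} returns a topological ordering with probability at least $1-n^{-3}$.
\end{lemma}

\begin{proof}
Every edge $(u,v)$ satisfies $\ell(u)\le\ell(v)$ throughout. Indeed, if $\ell(u)<\ell(v)$ before a round, appending bits preserves this. If $\ell(u)=\ell(v)$, then the edge is in $H$, so $A_H(u)\subseteq A_H(v)$, and each new bit of $u$ is at most the corresponding bit of $v$.

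Initially each vertex has at most $n\le k^R$ ancestors. Apply Lemma~\ref{lem:shrink} to the $R\le n$ rounds in turn. With probability at least $1-n^{-3}$, each vertex ends as its own only ancestor in the graph of tied edges. Then no edge is tied, so $\ell(u)<\ell(v)$ for every edge $(u,v)$.
\end{proof}

\begin{lemma}\label{lem:stream}
Given a $p$-pass semi-streaming algorithm $\mathcal A$ for \ssr, Algorithm~\ref{alg:main} can be simulated on any digraph in $pR$ passes and $\tO(kn)$ space, with error probability $O(n^{-2})$.
\end{lemma}

\begin{proof}
In each round we need the vertices reachable in $H$ from each nonempty $S_j$. Pick $s\in S_j$. Form $H_j$ from $H$ by deleting all edges whose head is in $S_j$ and then adding an edge from $s$ to every other vertex of $S_j$. Any path from $S_j$ can be shortened to start at its last vertex in $S_j$, so the set we need is exactly $D_{H_j}(s)$.

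The graph $H_j$ has $n$ vertices, and one pass over $G$ simulates one pass over $H_j$: produce the added edges from memory, then filter the input using $S_j$ and the stored labels. Run $O(\log n)$ independent copies of $\mathcal A$ on $(H_j,s)$ and take the most frequent answer. By standard majority amplification, this is wrong with probability at most $n^{-5}$. There are at most $Rt=O(n\log^2 n)$ queries, so all are answered correctly with probability $1-O(n^{-2})$.

The $O(t\log n)$ copies of $\mathcal A$ in a round share the same $p$ passes and take $\tO(kn)$ space in total. The labels and the sampled sets take $O(nRt)=\tO(kn)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topo}]
Apply Lemmas~\ref{lem:correct} and~\ref{lem:stream} with $k=2$, and then Fact~\ref{fact:ssr}.
\end{proof}

Acyclicity testing follows by the reduction of \cite{CGMV20}. Run the algorithm on an arbitrary digraph, and use one more pass to check whether every edge points forward in the returned order. The check always fails if there is a cycle, and it succeeds with high probability otherwise.

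\begin{corollary}
If \ssr has a $p$-pass semi-streaming algorithm, then acyclicity can be tested in $O(p\log n)$ semi-streaming passes.
\end{corollary}

\subsection{SCC Decomposition}\label{sec:scc}

Now let $G$ be any digraph, and let $C(v)$ be the SCC containing $v$. We make three changes to Algorithm~\ref{alg:main}.
\begin{enumerate}
\item Use $t=\lceil80k\ln n\rceil$ sets per round, so that Lemma~\ref{lem:sample} applies with $2k$ in place of $k$.
\item For each $S_j$, append a second bit to $\ell(v)$, which is $1$ iff $S_j$ \emph{misses} $D_H(v)$.
\item At the end, return the connected components of the graph of tied edges (ignoring directions), in nondecreasing order of label.
\end{enumerate}

If $(u,v)$ is an edge of $H$, then $D_H(v)\subseteq D_H(u)$, so the second bit of $u$ is at most that of $v$. As in Lemma~\ref{lem:correct}, labels therefore never decrease along an edge of $G$. In particular, all edges inside an SCC stay tied.

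Call an edge \emph{crossing} if it joins two different SCCs. Call $v$ \emph{active in $H$} if some crossing edge of $H$ has an endpoint in $C(v)$. A vertex that is active in $H'$ is also active in $H$.

\begin{lemma}\label{lem:scc}
Suppose that, in the round with parameter $d$, every $v$ active in $H$ has $|A_H(v)|,|D_H(v)|\le d$. Then, with probability at least $1-2n^{-3}$, every $v$ active in $H'$ has $|A_{H'}(v)|,|D_{H'}(v)|<d/k$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be active in $H$. A set that misses $A_H(x)$ and meets $A_H(y)\setminus A_H(x)$ gives them different labels. So does a set that misses $D_H(y)$ and meets $D_H(x)\setminus D_H(y)$. By Lemma~\ref{lem:sample} and a union bound, with probability at least $1-2n^{-3}$, all such pairs $x,y$ that have equal labels after the round satisfy
\begin{equation}\label{eq:close}
|A_H(y)\setminus A_H(x)|<\frac d{2k}
\qquad\text{and}\qquad
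|D_H(x)\setminus D_H(y)|<\frac d{2k}.
\end{equation}
Assume this event. For a crossing edge $(x,y)$ of $H'$, the first set in \eqref{eq:close} contains $C(y)$ and the second contains $C(x)$. Hence $|C(u)|<d/(2k)$ for every $u$ active in $H'$.

Now let $v$ be active in $H'$. Fix a topological ordering of the SCCs of $G$, and choose $u\in A_{H'}(v)$ whose SCC is earliest. Then $u$ and $v$ have equal labels after the round. Also $u$ is active in $H'$, since either $C(u)=C(v)$ or a path from $u$ to $v$ in $H'$ leaves $C(u)$. By the choice of $u$, no vertex of $A_{H'}(v)\setminus C(u)$ reaches $u$ in $G$. Therefore
\[
|A_{H'}(v)|\le|C(u)|+|A_H(v)\setminus A_H(u)|<d/k.
\]
Symmetrically, choosing $w\in D_{H'}(v)$ whose SCC is latest gives $|D_{H'}(v)|\le|C(w)|+|D_H(v)\setminus D_H(w)|<d/k$.
\end{proof}

\sccthm*

\begin{proof}
The hypothesis of Lemma~\ref{lem:scc} holds in the first round, so with probability $1-O(n^{-2})$ its conclusion holds in every round. In the last round $d=k$, and a vertex that remained active would have $|A_{H'}(v)|<1$, which is impossible. Thus the final tied edges are exactly the edges inside SCCs, and their connected components are the SCCs. Labels strictly increase along crossing edges, so the output solves \scctopo.

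The second bits are computed as in Lemma~\ref{lem:stream}, during the same passes, with the edges of $H$ reversed. One more pass finds the connected components by maintaining a spanning forest of the tied edges. This takes $pR+1$ passes and $\tO(kn)$ space in total. Set $k=2$ and apply Fact~\ref{fact:ssr}.
\end{proof}

\section{AI Disclosure Statement}

This paper, including its proofs, was written by Claude, an AI model made by Anthropic.

\end{document}
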